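# One maximal base suffices: a short proof of soundness and completeness for the base-extension semantics of BI

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu, Gheorghiu and Pym proved that the natural deduction system NBI for the logic of bunched implications is sound and complete for their base-extension semantics. We give a short, self-contained proof of the full theorem. Soundness follows from one observation: support of any formula is a conjunction of atomic derivability statements. For completeness we replace the usual simulation base by a base whose proper extensions are all trivial. At this base the quantification over extensions disappears, and one induction shows that support is provability.

## 1. Introduction

Write $\Gamma\vdash\varphi$ for provability in NBI, and $\Gamma\Vdash\varphi$ for validity in the base-extension semantics of the logic of bunched implications (BI). Both are defined in Section 2.

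**Theorem** (Gu, Gheorghiu and Pym [1, Theorems 5.1 and 6.1]). *For every bunch $\Gamma$ and formula $\varphi$, we have $\Gamma\vdash\varphi$ if and only if $\Gamma\Vdash\varphi$.*

### Previous work

The proof in [1] is the only proof of this theorem that I know of. It adapts Sandqvist's proof for intuitionistic logic [2], as does the earlier treatment of intuitionistic multiplicative linear logic [3].

For soundness, [1] first establishes the structural properties of support by a series of inductions. It then treats the elimination rules through ten statements (Lemmas 5.2 and 5.3), five proved by induction on contexts and five by induction on formulas.

For completeness, it builds a *simulation base* containing an atomic copy of each rule of NBI. Four lemmas (6.2–6.5) then prove atomic completeness, characterize each simulated connective in every extension of that base, match formulas with their atomic names in every extension, and translate atomic derivations back into NBI. Admissibility of cut is quoted from the literature. Simulation bases are also used in the recent modular treatment of other logics in [4].

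### What is new

The theorem and the semantics are unchanged. The proof is simpler in two ways.

1. **There is no simulation base.** We let atoms name formulas and take *all* atomic rules that preserve provability under this reading. This definition mentions no connective. Every proper extension of the resulting base derives everything (Lemma 5), so support needs to be computed at one base only (Lemma 6).
2. **One representation of support replaces the separate soundness inductions.** Lemma 1 gives weakening, contraction and the general elimination principle for all formulas at once. Lemma 3 removes the inductions on contexts.

No external result is used. As a by-product, the theorem also holds when atomic rules may have at most one premise (Section 6).

Several ingredients have precedents. Naming formulas by atoms is Sandqvist's idea [2]. Makinson [5] used maximal consistent bases for classical logic, where they behave as two-valued valuations, and Eckhardt and Pym [6] did so for modal logic. Here a single maximal base represents the whole consequence relation of BI. To my knowledge this use is new.

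Lemma 1 adapts the description of closed sets by tests in phase semantics [7]; see [8, 9] for bunched versions. Base-extension semantics has been related to nuclei and continuations for intuitionistic logic [10], and to phase semantics for classical linear logic [11]. The instances of Lemma 3 are the closing substitutions familiar from logical relations.

## 2. Definitions

These are the definitions of [1], with similar cases grouped together.

### Formulas and bunches

Fix a countably infinite set of atoms $p,q,\dots$. Formulas are built from atoms and $\top,\top^*,\bot$ by $\land,*,\lor,\to,\mathbin{-\!*}$. Bunches are the finite trees
$$\Gamma::=\varphi\mid\varnothing_+\mid\varnothing_\times\mid(\Gamma\,;\Gamma)\mid(\Gamma\,,\Gamma).$$
A *context* $\Gamma(\cdot)$ is a bunch with one hole. A bunch or context is *atomic* if all its formulas are atoms. The letters $S,T$ denote atomic bunches, and $R,U$ denote atomic contexts.

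The symbol $\circ$ stands for either the semicolon or the comma. Correspondingly, $\to_\circ$ stands for $\to$ or $\mathbin{-\!*}$.

Write $\Gamma\leadsto\Gamma'$ if $\Gamma'$ is obtained from $\Gamma$ by zero or more of the following steps on sub-bunches:

- applying, in either direction, a commutative monoid law for the semicolon with unit $\varnothing_+$, or for the comma with unit $\varnothing_\times$;
- replacing $(\Delta;\Delta')$ by $\Delta$;
- replacing $\Delta$ by $(\Delta;\Delta)$.

Write $\Gamma\succeq\Gamma'$ if steps of the first two kinds suffice. This is the bunch-extension relation of [1]. Both relations are preserved by contexts, and $\Gamma\leadsto(\varnothing_+;\Gamma)\leadsto\varnothing_+$ for every $\Gamma$.

A formula that is neither an atom nor an implication is *positive*. The letter $\theta$ always denotes a positive formula. Each $\theta$ has a list of bunches, called its *cases*:

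| $\theta$ | $\varphi\land\psi$ | $\varphi*\psi$ | $\varphi\lor\psi$ | $\top$ | $\top^*$ | $\bot$ |
|---|---|---|---|---|---|---|
| cases | $(\varphi;\psi)$ | $(\varphi,\psi)$ | $\varphi$ and $\psi$ | $\varnothing_+$ | $\varnothing_\times$ | none |

### The calculus NBI

The relation $\vdash$ is generated by the following rules.

- **(Id)** $\varphi\vdash\varphi$.
- **(Str)** If $\Gamma\leadsto\Gamma'$ and $\Gamma'\vdash\varphi$, then $\Gamma\vdash\varphi$.
- **(→I)** If $\Gamma\circ\varphi\vdash\psi$, then $\Gamma\vdash\varphi\to_\circ\psi$.
- **(→E)** If $\Gamma\vdash\varphi\to_\circ\psi$ and $\Delta\vdash\varphi$, then $\Gamma\circ\Delta\vdash\psi$.
- **(+I)** Let $\Lambda$ be a case of $\theta$, with formula leaves $\varphi_1,\dots,\varphi_n$, where $0\le n\le2$. If $\Gamma_i\vdash\varphi_i$ for each $i$, then $\Lambda[\Gamma_1,\dots,\Gamma_n]\vdash\theta$. The brackets denote replacement of those leaves.
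- **(+E)** If $\Delta\vdash\theta$, and $\Gamma(\Lambda)\vdash\chi$ for every case $\Lambda$ of $\theta$, then $\Gamma(\Delta)\vdash\chi$. For $\theta=\bot$, the context $\Gamma(\cdot)$ must be $(\cdot)$.

Rule (Str) combines exchange, weakening and contraction. Expanding (+I) and (+E) by the table gives exactly the rules of [1] for $\land,*,\lor,\top,\top^*,\bot$.

### Bases

An *atomic sequent* is a pair $S\triangleright p$. An *atomic rule* has finitely many atomic sequents as premises, possibly none, and one as conclusion. A *base* is any set of atomic rules. The letters $B,C,D,X$ denote bases.

Derivability $S\vdash_B p$ is the least relation that contains every $p\vdash_B p$ and is closed under (Str) for atomic bunches, under the rules of $B$, and under cut:
$$T\vdash_B q\ \text{ and }\ U(q)\vdash_B p\quad\text{imply}\quad U(T)\vdash_B p.$$
The rules of $B$ are applied literally, with no substitution and no added context. Derivability grows with the base.

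### Support

Support is defined by the following clauses.

- **(At)** $\Vdash^S_B p$ iff $S\vdash_B p$.
- **(Imp)** $\Vdash^S_B\varphi\to_\circ\psi$ iff $\varphi\Vdash^{S\circ(\cdot)}_B\psi$.
- **(Pos)** $\Vdash^S_B\theta$ iff, for all $X\supseteq B$ and all $U,p$: if $\Lambda\Vdash^U_X p$ for every case $\Lambda$ of $\theta$, then $U(S)\vdash_X p$.
- **(Inf)** $\Gamma\Vdash^R_B\varphi$ iff, for all $X\supseteq B$ and all $T$: if $\Vdash^T_X\Gamma$, then $\Vdash^{R(T)}_X\varphi$.

Support of the remaining bunches is defined as follows.

- $\Vdash^S_B\varnothing_+$ always holds, and $\Vdash^S_B\varnothing_\times$ iff $S\succeq\varnothing_\times$.
- $\Vdash^S_B(\Gamma_1,\Gamma_2)$ iff there are $S_1,S_2$ with $S\succeq(S_1,S_2)$ and $\Vdash^{S_i}_B\Gamma_i$ for $i=1,2$.
- $\Vdash^S_B(\Gamma_1;\Gamma_2)$ iff there are $S_1,S_2$ with $S\succeq S_i$ and $\Vdash^{S_i}_B\Gamma_i$ for $i=1,2$.

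The recursion is well founded, since support of a compound formula depends only on support of atoms and of its immediate subformulas. *Validity*, $\Gamma\Vdash\varphi$, means that $\Gamma\Vdash^{(\cdot)}_B\varphi$ for every $B$.

For the three constants, (Pos) differs from [1] only in wording. For $\bot$, the clause in [1] takes just $X=B$, which is equivalent because derivability grows with the base. For $\top$ and $\top^*$, with case $e=\varnothing_+$ or $e=\varnothing_\times$, it has the hypothesis $U(e)\vdash_X p$ in place of $e\Vdash^U_X p$. These are equivalent because $e$ supports itself and every $T$ supporting $e$ satisfies $T\leadsto e$.

The judgements $\Vdash^S_B\varphi$ and $\Gamma\Vdash^R_B\varphi$ are *persistent*: they remain true when $B$ is enlarged. Indeed, each unfolds either to a derivability statement or to a statement about all $X\supseteq B$.

## 3. Tests and instances

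**Lemma 1 (tests).** *For each formula $\chi$ there is a set $\mathcal T(\chi)$ of triples $(C,U,p)$ such that, for all $B$ and $S$,*
$$\Vdash^S_B\chi\quad\iff\quad U(S)\vdash_{B\cup C}p\ \text{ for all }(C,U,p)\in\mathcal T(\chi).$$

*Proof.* Let $H$ be a persistent condition on bases, and $K$ any condition. Then "$H(X)$ implies $K(X)$ for all $X\supseteq B$" is equivalent to "$H(C)$ implies $K(B\cup C)$ for all $C$". To see this, take $X=B\cup C$ in one direction and $C=X$ in the other.

Define recursively
$$\begin{aligned}
\mathcal T(p)&=\{(\emptyset,\ (\cdot),\ p)\},\\
\mathcal T(\theta)&=\{(C,U,p):\ \Lambda\Vdash^U_C p\text{ for every case }\Lambda\text{ of }\theta\},\\
\mathcal T(\varphi\to_\circ\psi)&=\{(D\cup C,\ U((\cdot)\circ T),\ p):\ \Vdash^T_D\varphi\text{ and }(C,U,p)\in\mathcal T(\psi)\}.
\end{aligned}$$
For atoms the claim is (At). For positive formulas it is (Pos), rewritten by the equivalence above. By the same equivalence, $\Vdash^S_B\varphi\to_\circ\psi$ says that $\Vdash^{S\circ T}_{B\cup D}\psi$ whenever $\Vdash^T_D\varphi$. The induction hypothesis for $\psi$ then gives the claim. ∎

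**Corollary 2.**

(a) *If $S\leadsto T$ and $\Vdash^T_B\chi$, then $\Vdash^S_B\chi$.*

(b) *If $B$ derives every atomic sequent, then $\Vdash^S_B\chi$ for all $S$ and $\chi$.*

(c) *If $\Vdash^S_B\theta$, and $\Lambda\Vdash^R_B\chi$ for every case $\Lambda$ of $\theta$, then $\Vdash^{R(S)}_B\chi$.*

*Proof.* Parts (a) and (b) are immediate from Lemma 1, using (Str) for (a).

For (c), let $(C,U,p)\in\mathcal T(\chi)$ and let $\Lambda$ be a case of $\theta$. If $X\supseteq B\cup C$ and $\Vdash^T_X\Lambda$, then $\Vdash^{R(T)}_X\chi$, so $U(R(T))\vdash_X p$ by Lemma 1. Thus $\Lambda\Vdash^{U(R(\cdot))}_{B\cup C}p$ for every case $\Lambda$. Now (Pos) gives $U(R(S))\vdash_{B\cup C}p$. The triple was arbitrary, so Lemma 1 gives $\Vdash^{R(S)}_B\chi$. ∎

A *$B$-instance* of a bunch or context is obtained by replacing each formula leaf $\psi$ by an atomic bunch $T$ with $\Vdash^T_B\psi$. Different occurrences may be replaced differently. Units and the hole are left alone. By persistence, a $B$-instance is also an $X$-instance for every $X\supseteq B$.

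**Lemma 3 (instances).** *We have $\Gamma\Vdash^R_B\varphi$ if and only if $\Vdash^{R(T)}_X\varphi$ for all $X\supseteq B$ and all $X$-instances $T$ of $\Gamma$.*

*Proof.* By (Inf) and Corollary 2(a), it suffices to prove:

(i) if $T$ is an $X$-instance of $\Gamma$, then $\Vdash^T_X\Gamma$;

(ii) if $\Vdash^S_X\Gamma$, then $S\leadsto T$ for some $X$-instance $T$ of $\Gamma$.

Use induction on $\Gamma$. For a formula or a unit, both claims follow from the definitions and $S\leadsto\varnothing_+$.

Let $\Gamma=\Gamma_1\circ\Gamma_2$. Claim (i) follows from the induction hypothesis, since $(T_1,T_2)\succeq(T_1,T_2)$ and $(T_1;T_2)\succeq T_i$. For (ii), take the witnesses $S_1,S_2$ in the support clause. Then $S\leadsto S_1\circ S_2$, where for the semicolon we first use $S\leadsto(S;S)$. By induction $S_i\leadsto T_i$ for instances $T_i$ of $\Gamma_i$. Hence $S\leadsto T_1\circ T_2$. ∎

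## 4. Soundness

By Lemma 3, $\Gamma\Vdash\varphi$ says:

> For every base $B$ and every $B$-instance $S$ of $\Gamma$, we have $\Vdash^S_B\varphi$.

We check that each rule preserves this property. In each case, assume the premises are valid, and take a $B$-instance of the bunch in the conclusion.

**(Id)** This is the definition of an instance.

**(Str)** Let $S$ be the instance of $\Gamma$. Perform the steps of $\Gamma\leadsto\Gamma'$ on the corresponding sub-bunches of $S$. This gives a $B$-instance $S'$ of $\Gamma'$ with $S\leadsto S'$. The premise gives $\Vdash^{S'}_B\varphi$, and Corollary 2(a) gives $\Vdash^S_B\varphi$.

**(→I)** Let $S$ be the instance of $\Gamma$. If $X\supseteq B$ and $\Vdash^T_X\varphi$, then $S\circ T$ is an $X$-instance of $\Gamma\circ\varphi$, so $\Vdash^{S\circ T}_X\psi$. Hence $\Vdash^S_B\varphi\to_\circ\psi$.

**(→E)** The instance is $S\circ T$, with $S$ an instance of $\Gamma$ and $T$ an instance of $\Delta$. The premises give $\Vdash^S_B\varphi\to_\circ\psi$ and $\Vdash^T_B\varphi$. Hence $\Vdash^{S\circ T}_B\psi$.

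**(+I)** The instance is $S=\Lambda[S_1,\dots,S_n]$, and the premises give $\Vdash^{S_i}_B\varphi_i$. So $S$ is a $B$-instance of $\Lambda$. By Lemma 3, $\Lambda\Vdash^U_X p$ implies $U(S)\vdash_X p$ whenever $X\supseteq B$. Hence $\Vdash^S_B\theta$.

**(+E)** The instance is $R(S)$, with $R$ an instance of $\Gamma(\cdot)$ and $S$ an instance of $\Delta$. The first premise gives $\Vdash^S_B\theta$. Let $X\supseteq B$, and let $T$ be an $X$-instance of a case $\Lambda$. Then $R(T)$ is an $X$-instance of $\Gamma(\Lambda)$, so $\Vdash^{R(T)}_X\chi$. Thus $\Lambda\Vdash^R_B\chi$ for every case, by Lemma 3. Corollary 2(c) gives $\Vdash^{R(S)}_B\chi$.

Therefore $\Gamma\vdash\varphi$ implies $\Gamma\Vdash\varphi$. ∎

## 5. Completeness

We first record some derived rules of NBI.

**Lemma 4.**

(a) *(Cut) If $\Delta\vdash\psi$ and $\Gamma(\psi)\vdash\chi$, then $\Gamma(\Delta)\vdash\chi$.*

(b) *$\Gamma\vdash\varphi\to_\circ\psi$ if and only if $\Gamma\circ\varphi\vdash\psi$.*

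(c) *$\Lambda\vdash\theta$ for every case $\Lambda$ of $\theta$.*

(d) *Rule (+E) holds for $\bot$ in every context.*

*Proof.* For (a), infer $\Delta\vdash\psi\lor\psi$ and apply (+E). Part (b) follows from (→I), (→E) and (Id). Part (c) follows from (+I) and (Id).

For (d), suppose $\Delta\vdash\bot$, so that $\Delta$ proves every formula. Any bunch $\Delta'$ proves $\top$, since $\Delta'\leadsto\varnothing_+$. From $\Delta\vdash\top\to_\circ\chi$ we get $\Delta\circ\Delta'\vdash\chi$. Thus $\Delta\circ\Delta'$, and by (Str) also $\Delta'\circ\Delta$, proves every formula. Repeating this outwards from the hole shows that $\Gamma(\Delta)$ proves every formula. ∎

Let $\sigma$ be any map from the atoms **onto** the set of formulas. Extend it to formulas, bunches and contexts as a simultaneous substitution. Call an atomic sequent $S\triangleright p$ *true* if $\sigma S\vdash\sigma p$, and *false* otherwise. Define
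$$M=\{\text{atomic rules that have a false premise or a true conclusion}\}.$$

**Lemma 5 (maximality).** *The base $M$ derives exactly the true sequents. Every proper extension of $M$ derives all atomic sequents.*

*Proof.* Every true sequent is the conclusion of a premise-free rule of $M$. Conversely, the true sequents include every $p\triangleright p$. They are closed under (Str), under cut by Lemma 4(a), and under the rules of $M$ by definition. This proves the first claim.

A proper extension $X$ contains a rule outside $M$. That rule has only true premises and a false conclusion $s$, so $X$ derives $s$. For every atomic sequent $t$, the rule "from $s$ infer $t$" belongs to $M$. Hence $X$ derives $t$. ∎

By Lemma 5 and Corollary 2(b), the conclusions required in (Pos) and in Lemma 3 hold automatically when $X\supsetneq M$. **So when $B=M$, only $X=M$ needs to be considered.**

**Lemma 6 (support is provability).** *For all $S,R,\Gamma,\varphi$,*
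$$\Vdash^S_M\varphi\iff\sigma S\vdash\sigma\varphi,\tag{1}$$
$$\Gamma\Vdash^R_M\varphi\iff\sigma(R(\Gamma))\vdash\sigma\varphi.\tag{2}$$

*Proof.* We first show that (2) holds for $\Gamma$ and $\varphi$, provided (1) holds for $\varphi$ and for the formula leaves of $\Gamma$.

Under this assumption, Lemma 3 turns the left side of (2) into
$$\sigma(R(T))\vdash\sigma\varphi\quad\text{for every $M$-instance $T$ of $\Gamma$.}\tag{3}$$
The $M$-instances arise by replacing each leaf $\psi$ by some $T_\psi$ with $\sigma T_\psi\vdash\sigma\psi$. So the right side of (2) implies (3), by one cut for each leaf. Conversely, by surjectivity we may choose each $T_\psi$ to be an atom with $\sigma T_\psi=\sigma\psi$. This gives an $M$-instance $T$ with $\sigma T=\sigma\Gamma$. For this instance, (3) is the right side of (2).

It remains to prove (1), by induction on $\varphi$.

*Atoms.* This is Lemma 5.

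*Implications.* By (Imp), by (2) for the immediate subformulas, and by Lemma 4(b),
$$\Vdash^S_M\psi\to_\circ\chi
\iff\psi\Vdash^{S\circ(\cdot)}_M\chi
\iff\sigma S\circ\sigma\psi\vdash\sigma\chi
\iff\sigma S\vdash\sigma(\psi\to_\circ\chi).$$

*Positive formulas $\theta$.* Statement (1) is known for all atoms and for the formula leaves of every case of $\theta$. So by (Pos) and (2), $\Vdash^S_M\theta$ is equivalent to the following condition:

> $(\dagger)$ For all $U$ and $p$, if $\sigma(U(\Lambda))\vdash\sigma p$ for every case $\Lambda$ of $\theta$, then $\sigma(U(S))\vdash\sigma p$.

The cases of $\sigma\theta$ are exactly the bunches $\sigma\Lambda$. Hence $\sigma S\vdash\sigma\theta$ implies $(\dagger)$ by (+E), using Lemma 4(d) when $\theta=\bot$. Conversely, assume $(\dagger)$. Take $U=(\cdot)$ and an atom $p$ with $\sigma p=\sigma\theta$. The hypotheses $\sigma\Lambda\vdash\sigma\theta$ hold by Lemma 4(c), so $\sigma S\vdash\sigma\theta$. ∎

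**Proof of completeness.** Suppose $\Gamma\Vdash\varphi$. Choose $\sigma$ to fix the finitely many atoms occurring in $\Gamma$ and $\varphi$, and to map the infinitely many other atoms onto the countable set of formulas. Let $M$ be the corresponding base. Validity gives $\Gamma\Vdash^{(\cdot)}_M\varphi$. By (2), $\sigma\Gamma\vdash\sigma\varphi$, which is $\Gamma\vdash\varphi$. ∎

Together with Section 4, this proves the Theorem.

## 6. Remarks

**One base suffices.** Let $A$ be any set of atoms with infinite complement, and choose the surjection $\sigma$ to fix $A$ pointwise. By (2), the single base $M$ then supports exactly the provable sequents over $A$. Maximality does not make the logic classical, because (Imp) still quantifies over the resource $T$ when the base can no longer grow.

**One premise suffices.** The Theorem remains true if all bases in the definitions of support and validity are restricted to rules with at most one premise. Sections 3 and 4 need only that the empty set is a base and that a union of two bases is a base. In Section 5, restrict $M$ to rules with at most one premise. The proofs of Lemmas 5 and 6 are unchanged.

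**Scope.** The completeness argument uses classical reasoning, and provability in BI is undecidable [12], so it does not give an effective test for membership in $M$. Lemma 5 also relies on the literal application of atomic rules stipulated in [1]. It does not transfer directly to the bases of [2], whose rules apply under arbitrary side hypotheses.
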